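# On the derivation of the Becker–Döring equations from reversible Brownian particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Becker–Döring equations are closed either by the law of mass action or by the thermodynamically consistent law of Dreyer and Duderstadt, and in both cases the rates rest on heuristic arguments. We derive both models from one system of Brownian clusters which merge and split on contact. We first treat general reversible coagulation and fragmentation in three dimensions, and prove that the Boltzmann–Grad limit is described on arbitrary time intervals by a kinetic equation with explicit rates. Next we establish a uniqueness result which turns this into a law of large numbers. For Becker–Döring kinetics, the limit is the standard model at constant volume and the modified model at constant pressure.

*Keywords:* Becker–Döring equations, coagulation and fragmentation, Boltzmann–Grad limit, Brownian particles, detailed balance

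## 1 Introduction

The Becker–Döring equations [1] are the basic kinetic model of nucleation. They describe clusters made of $l\ge1$ identical atoms, which grow by capturing a single atom and shrink by emitting one. If $z_l(t)$ is the amount of $l$-clusters and $J_l$ the net rate of the reaction $l\to l+1$, the balance laws are

$$\frac{d}{dt}z_l=J_{l-1}-J_l\quad(l\ge1),\qquad J_0=-\sum_{l\ge1}J_l. \tag{BD}$$

The rates $J_l$ must be supplied by a constitutive law, and two such laws compete in the literature.

### The two closure laws

Both laws involve kinetic coefficients $\gamma_l$ and weights $q_l>0$, where $-\ln q_l$ is the free energy of a single $l$-cluster and $q_1=1$. The *standard model*, see [2], is

$$J_l=\gamma_l\Big(z_1z_l-\frac{q_l}{q_{l+1}}z_{l+1}\Big),\tag{SM}$$

and has the Lyapunov function $L(z)=\sum z_l(\ln(z_l/q_l)-1)$. Dreyer and Duderstadt [3] objected to this closure on thermodynamic grounds. Their *modified model* reads

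$$J_l=\gamma_l\Big(z_1z_l-N\frac{q_l}{q_{l+1}}z_{l+1}\Big),\qquad N=\sum_{l\ge1}z_l,\tag{NSM}$$

and its Lyapunov function is the availability $A(z)=\sum z_l\ln(z_l/(q_lN))$. Herrmann, Naldzhieva and Niethammer [4] developed the mathematical theory of (NSM). They found that the choice of closure matters: in contrast to (SM), the existence of an equilibrium does not depend on the mass.

Thermodynamics fixes only the ratio of forward and backward rates. It does not show that a system of particles in space obeys a closed kinetic equation, and it does not determine $\gamma_l$. The usual choices, $\gamma_l\sim l^{1/3}$ for diffusion control and $\gamma_l\sim l^{2/3}$ for interface control, come from formal computations, see [5,6]. In this paper we obtain the equations, the closure and the coefficients from a microscopic model.

### The particle model

Let $n$ be a large parameter. The system contains $M_n$ atoms, where $M_n/n\to\varrho_0\in(0,\infty)$. A *configuration* $\omega$ is an unordered family of clusters $(x_i,l_i)$, $i=1,\dots,\mathcal N$, with $x_i\in\mathbb T=(\mathbb R/\mathbb Z)^3$ and $\sum l_i=M_n$.

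The container is a periodic box of volume $v=\operatorname{vol}(\mathcal N/n)$ and side $\Lambda=v^{1/3}$, and the physical position of a cluster is $\Lambda x_i$. The function $\operatorname{vol}$ is Lipschitz on $[0,\infty)$ and bounded below by a positive multiple of $\min\{N,1\}$. We have two cases in mind:

- $\operatorname{vol}(N)=1$, which describes *constant volume*;
- $\operatorname{vol}(N)=N$, the ideal gas law, which describes *constant pressure*.

With $\kappa_{ab}=q_aq_b/q_{a+b}$, the Markov process $\omega_t$ is defined by three rules.

1. *Diffusion.* The position of an $l$-cluster is a Brownian motion with generator $D_l\Lambda^{-2}\Delta$.
2. *Coagulation.* Each unordered pair $\{i,j\}$ merges at rate $n^2V_{l_il_j}(n\Lambda(x_i-x_j))$. The new cluster is placed at the centre of mass.
3. *Fragmentation.* For each ordered pair $(a,b)$ with $a+b=l$, a cluster $(x,l)$ splits with intensity $\frac12\kappa_{ab}V_{ab}(y)\,dy$. The fragments have sizes $a,b$, centre of mass $x$ and relative position $y/(n\Lambda)$, where $\Lambda$ is evaluated after the splitting.

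Throughout we assume

$$|\ln q_l|\le Cl,\qquad 0<D_l\le C,\tag{A1}$$

$$V_{ab}=V_{ba}\ge0\ \text{ is smooth, radial, and vanishes for } |y|\ge C(a+b)^{1/3},\tag{A2}$$

$$f_l:=\tfrac12\sum_{a+b=l}\kappa_{ab}\|V_{ab}\|_1=o(l).\tag{A3}$$

Here $f_l$ is the total splitting rate of an $l$-cluster. We speak of *Becker–Döring kinetics* if $V_{ab}=0$ whenever $\min\{a,b\}>1$.

This is the Boltzmann–Grad scaling. Clusters have diameter of order $1/n$, neighbours are at distance $n^{-1/3}$, and each cluster takes part in $O(1)$ reactions per unit time. Two fresh fragments merge again with a probability which does not tend to zero. Hence the particles are *not* asymptotically independent on the scale on which they react.

### Earlier work

Laws of large numbers are known for models without space, see [7,8]. They are also known for spatial models in which the reaction radius is large compared with the distance between neighbours, see [9,10]. In these regimes the macroscopic rates are the microscopic ones.

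For the Boltzmann–Grad regime, Lang and Nguyen [11] and Sznitman [12] treated irreversible reactions of Brownian spheres. Hammond and Rezakhanlou [13] derived Smoluchowski's equation with diffusion for pure coagulation, and our model is a reversible version of theirs. Ranjbar and Rezakhanlou [14] studied the equilibrium fluctuations of a planar model with fragmentation. We are not aware of a proof of the kinetic limit out of equilibrium when fragmentation is present. The obstacle is that fragmentation creates particles in strongly correlated pairs, so that correlation bounds based on the loss of particles are no longer available.

### Aims and results

In Section 2 we introduce the macroscopic rates and state our results. The empirical measures converge along subsequences to weak solutions of a coagulation–fragmentation system with diffusion (Theorem 2). The whole sequence converges whenever that system has a bounded solution (Theorem 3). In particular we obtain (SM) at constant volume and (NSM) at constant pressure, for arbitrary mass and on arbitrary time intervals (Corollary 4).

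Section 3 contains the a priori estimates. The central one, Lemma 9, says that rare clusters take part in few reactions. It follows from time reversal and takes the place of all bounds on higher correlations. In Section 4 we identify the reaction rates and pass to the limit, and Section 5 is concerned with uniqueness.

Several ingredients are borrowed. The two-particle corrector is that of [13]. The combination of the entropy inequality with the Feynman–Kac formula comes from the theory of hydrodynamic limits, see [15,16]. Lemma 9 is a pathwise relative of the comparison of gain and loss terms by DiPerna and Lions [17], see also [18]. The sign argument in Section 5 goes back to [19,20].

## 2 The kinetic equations

### 2.1 Macroscopic rates

Fix $a,b$, and write $D=D_a+D_b$ and $V=V_{ab}$. The regular radial solution of $D\Delta u=Vu$ with $u(0)>0$ is nondecreasing in $|y|$ and harmonic for large $|y|$. We normalize it by $u(\infty)=1$ and set

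$$H=1-u,\qquad\gamma_{ab}=\int_{\mathbb R^3}V(1-H)\,dy .$$

Then $0\le H\le1$ and

$$D\Delta H=-V(1-H),\qquad H(y)=\frac{\gamma_{ab}}{4\pi D|y|}\tag{1}$$

where the second formula holds outside any ball centred at $0$ which contains the support of $V$.

**Lemma 1.** *We have $\gamma_{ab}\le\|V\|_1$ and $\gamma_{ab}\le C(a+b)^{1/3}$. If $V\neq0$ is supported in $\rho_1\le|y|\le\rho_2$, then*

$$\frac1{\|V\|_1}+\frac1{4\pi D\rho_2}\le\frac1{\gamma_{ab}}\le\frac1{\|V\|_1}+\frac1{4\pi D\rho_1}.\tag{2}$$

*Proof.* The first two bounds follow from $0\le H\le1$, (1), (A1) and (A2). By Gauss's theorem, $0\le u'(\rho)\le\gamma_{ab}/(4\pi D\rho^2)$. On the support of $V$ this gives
$$1-\frac{\gamma_{ab}}{4\pi D\rho_1}\le u\le1-\frac{\gamma_{ab}}{4\pi D\rho_2}.$$
Multiplying by $V$ and integrating yields (2). ∎

The limit system on $[0,T]\times\mathbb T$ is

$$\partial_tz_l=D_lv^{-2/3}\Delta z_l+\frac12\sum_{a+b=l}J_{ab}-\sum_{b\ge1}J_{lb},\tag{CF1}$$

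$$J_{ab}=\gamma_{ab}\Big(\frac{z_az_b}{v}-\kappa_{ab}z_{a+b}\Big),\qquad v=\operatorname{vol}(N),\qquad N(t)=\sum_l\int_{\mathbb T}z_l\,dx.\tag{CF2}$$

A *weak solution* is a sequence of nonnegative functions $z_l\in C([0,T];L^1(\mathbb T))$ which satisfies (CF1)–(CF2) in the sense of distributions, together with

$$\sup_t\sum_ll\|z_l(t)\|_1<\infty,\qquad\min_tv>0,\qquad\sum_{a,b}\gamma_{ab}\int_0^T\!\!\int_{\mathbb T} z_az_b<\infty .$$

### 2.2 Main results

We consider the empirical measures
$$z^n_l(t)=\frac1n\sum_{i:\,l_i=l}\delta_{x_i}.$$
Let $\mu_n$ be the law of $\omega_0$. Let $\bar\mu_n$ be obtained from $\mu_n$ by keeping the sizes and choosing the positions independently and uniformly. Writing $\operatorname{Ent}$ for the relative entropy, we assume

$$\operatorname{Ent}(\mu_n|\bar\mu_n)\le Cn,\qquad z^n_l(0)\to z_l^0\,dx\ \text{ weakly in probability},\tag{I}$$

where $z^0_l\in L^1(\mathbb T)$ for all $l$. The entropy bound holds, for instance, for arbitrary sizes and independent positions with uniformly bounded densities. Assumptions (A1)–(A3) and (I) are in force from now on, and $T>0$ is arbitrary.

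**Theorem 2.** *Suppose $\inf\operatorname{vol}>0$. Then the laws of $(z^n_l)_{l\ge1}$ are tight in the product of the Skorokhod spaces of measure-valued paths on $[0,T]$. Every limit law is concentrated on weak solutions of (CF1)–(CF2) with initial data $z^0$.*

For the next result we need the additional condition

$$\sum_{a+b=l}\kappa_{ab}\gamma_{ab}\min\{a,b\}^{1/3}\le Cl^{1/3}.\tag{A4}$$

**Theorem 3.** *Assume (A4), and allow $\inf\operatorname{vol}=0$. Suppose that there is a weak solution $\bar z$ with initial data $z^0$ for which $\sum_ll^{2/3}\bar z_l$ is bounded on $[0,T]\times\mathbb T$. Then, for all $l$ and all $\varphi\in C(\mathbb T)$,*

$$\sup_{t\le T}\big|\langle z^n_l(t)-\bar z_l(t),\varphi\rangle\big|\to0\qquad\text{in probability.}$$

We now specialize to Becker–Döring kinetics, and set $\gamma_1=\gamma_{11}/2$ and $\gamma_l=\gamma_{l1}$ for $l\ge2$. We assume as in [4] that $q_l/q_{l+1}\to R\in(0,\infty)$. Then (A3) reduces to $\|V_{l1}\|_1=o(l)$, and (A4) follows from Lemma 1. Let $m_l(t)$ denote the number of $l$-clusters in $\omega_t$.

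**Corollary 4.** *In this setting let $z^0$ be constant in space with $\sum lz_l^0=\varrho_0$. Let $z$ be a nonnegative, mass conserving solution of (BD) with initial data $z^0$, where the closure and the clock $\vartheta$ are as follows.*

| Container | Closure | Lyapunov function | Clock |
|---|---|---|---|
| constant volume | (SM) | $L$ | $\vartheta(t)=t$ |
| constant pressure | (NSM) | $A$ | $\vartheta(t)=\int_0^tN(z(t'))\,dt'$ |

*Then, for every $T$,*

$$\sup_{t\le T}\ \sum_{l\ge1}l\,\Big|\frac{m_l(\vartheta(t))}{n}-z_l(t)\Big|\to0\qquad\text{in probability.}$$

Such solutions exist for all times: see [2] for (SM), and [4, Section 2] for (NSM) with $z^0_1>0$. The next result concerns the Becker–Döring system with diffusion, cf. [21].

**Corollary 5.** *Consider Becker–Döring kinetics at constant volume. Suppose that*
$$0<\gamma_l=\gamma_*l^{1/3}+O(1)\ \text{ with }\gamma_*>0,\qquad \frac{q_l}{q_{l+1}}=R+O(l^{-1/3}),\qquad z_l^0(x)\le Cl^{-2}.$$
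*Then (CF1)–(CF2) has exactly one weak solution with initial data $z^0$, and the particle system converges to it as in Theorem 3.*

*Remarks.* (i) Both macroscopic rates are smaller than the microscopic ones by the same factor $\gamma_{ab}/\|V_{ab}\|_1$, which is the probability that two fresh fragments escape from each other. Correlations thus change the kinetic coefficients, but preserve the ratio prescribed by thermodynamics.

(ii) Let $D_l=D_1l^{-1/3}$, and let $V_{l1}$ be supported in the shell $r_0l^{1/3}\le|y|\le r_0l^{1/3}+1$ with $\|V_{l1}\|_1=k_0l^{2/3}$. Then (2) is the formula of Collins and Kimball [5]. It gives the interface controlled law $\gamma_l\approx k_0l^{2/3}$ as long as $k_0l^{1/3}\ll D_1r_0$, and the diffusion controlled law $\gamma_l=4\pi D_1r_0l^{1/3}+O(1)$ as $l\to\infty$. With $q_l=\exp(\alpha_1l-\alpha_2l^{2/3})$ for $l\geq2$, the coefficients satisfy the hypotheses of both corollaries.

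(iii) The model neglects excluded volume, and the container adjusts instantaneously. We obtain no rate of convergence. For general inhomogeneous data Theorem 2 gives convergence only along subsequences.

## 3 Equilibrium measure and entropy estimates

In Sections 3 and 4 we assume $\inf\operatorname{vol}>0$ and take $n$ large. Then $\Lambda$ lies between positive constants and changes by at most $C/n$ in a reaction. By (A2), reacting clusters are at distance at most $Cn^{-2/3}$. For fixed $n$ all jump rates are bounded. Constants $C$ may depend on $T$, but never on $n$.

We define a probability measure $\pi$ on configurations by

$$\pi\propto\sum_{\mathcal N}\frac{P_{\mathcal N}}{\mathcal N!}\sum_{l_1+\dots+l_{\mathcal N}=M_n}\ \prod_{i=1}^{\mathcal N}q_{l_i}\,dx_i,\qquad P_{\mathcal N}=\prod_{k=1}^{\mathcal N}n\operatorname{vol}(k/n).$$

Expectations for the process started from $\mu_n$ and from $\pi$ are denoted by $\mathbb E$ and $\mathbb E_\pi$.

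**Lemma 6.** *The process is reversible with respect to $\pi$, and $\operatorname{Ent}(\mu_n|\pi)\le Cn$. Consequently, every functional $F$ of the path which is bounded below satisfies*

$$\mathbb EF\le Cn+\ln\mathbb E_\pi e^F.\tag{3}$$

*Proof.* For fixed sizes, $\pi$ is a multiple of Lebesgue measure and $\Lambda$ is constant. Hence the diffusion is symmetric.

Next fix $\mathcal N-2$ spectators and an ordered pair $(a,b)$. Up to a common factor, the stationary fluxes of mergers and splittings are

$$\tfrac12P_{\mathcal N}\,q_aq_b\,n^2V_{ab}(n\Lambda(x_1-x_2))\,dx_1dx_2\qquad\text{and}\qquad\tfrac12P_{\mathcal N-1}\,q_{a+b}\kappa_{ab}V_{ab}(y)\,dx\,dy .$$

Here $x$ is the centre of mass, $y=n\Lambda(x_1-x_2)$, and $\Lambda^3=v=\operatorname{vol}(\mathcal N/n)$. The fluxes agree because $dx_1dx_2=(n^3v)^{-1}dx\,dy$ and $P_{\mathcal N}=nvP_{\mathcal N-1}$.

The probability of the cluster numbers $m=(m_l)$ is

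$$\pi(m)\propto P_{\mathcal N}\prod_l\frac{q_l^{m_l}}{m_l!}=e^{O(n)}\prod_l\frac{n^{m_l}}{m_l!}.\tag{4}$$

The last product is at least $n^{\mathcal N}/\mathcal N!\ge e^{-Cn}$. Its sum over all $m$ with $\sum lm_l=M_n$ is at most $e^{M_n}\exp(n\sum_le^{-l})\le e^{Cn}$. Thus $\pi(m)\ge e^{-Cn}$, and the chain rule for the entropy gives
$$\operatorname{Ent}(\mu_n|\pi)\le\operatorname{Ent}(\mu_n|\bar\mu_n)+Cn\le Cn.$$
The two path measures have the same relative entropy as their initial laws, so (3) is the entropy inequality. ∎

*Remark.* Reversibility and the first expression in (4) do not require $\inf\operatorname{vol}>0$. At constant volume $P_{\mathcal N}=n^{\mathcal N}$, and at constant pressure $P_{\mathcal N}=\mathcal N!$. By Stirling's formula, $\pi(m)$ is then proportional to $e^{-nL(m/n)+o(n)}$ and $e^{-nA(m/n)+o(n)}$, respectively. This identifies both Lyapunov functions microscopically.

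Let $\mathcal E(g)=\int\Lambda^{-2}\sum_iD_{l_i}|\nabla_ig|^2\,d\pi$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$.

**Lemma 7.** *Let $Y(t,\omega)$ be bounded and measurable. Suppose $\big|\int Y(t,\cdot)g^2\,d\pi\big|\le\mathcal E(g)+\lambda\|g\|^2$ for all $t$ and all smooth $g$. Then*
$$\mathbb E\Big|\int_0^TY(t,\omega_t)\,dt\Big|\le Cn+\lambda T.$$

*Proof.* Let $\mathcal L$ be the generator. The reactions contribute a nonnegative term to its Dirichlet form. Hence solutions of $\partial_tg=(\mathcal L\pm Y)g$ satisfy $\frac d{dt}\|g\|^2\le2\lambda\|g\|^2$. The Feynman–Kac formula gives $\mathbb E_\pi\exp(\pm\int_0^T Y\,dt)\le e^{\lambda T}$. Now use $e^{|x|}\le e^x+e^{-x}$ and (3). ∎

**Lemma 8.** *Let $\psi\ge0$ be an even function on $\mathbb T$ with $0<\theta:=n\int\psi<1$. Let $G(\omega)$ be the number of clusters $i$ with $\sum_{j\ne i}\psi(x_j-x_i)\ge2$. Then*
$$\sup_{t\le T}\mathbb E\,G(\omega_t)\le\frac{Cn}{|\ln\theta|}.$$

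*Proof.* Under $\pi$, and given the sizes, we may label the clusters so that the positions are independent and uniform. We have $G\le G^<+G^>$, where $G^<$ counts the $i$ with $\sum_{j<i}\psi(x_j-x_i)\ge1$, and $G^>$ is defined with $j>i$.

Given $x_1,\dots,x_{i-1}$, the index $i$ is counted in $G^<$ with probability at most $C\theta$, by Markov's inequality. Therefore $\int e^{\beta G^<}d\pi\le\exp(Cn\theta e^\beta)$ for $\beta>0$, and the same holds for $G^>$. With $e^\beta=1/\theta$, the Cauchy–Schwarz inequality gives $\int e^{\beta G/2}d\pi\le e^{Cn}$. The claim follows from (3) and stationarity. ∎

Every reaction, in either direction, connects a *split* configuration $\omega^-$ with a *merged* configuration $\omega^+$. In the latter the two reactants are replaced by one cluster $c$. Let $B$ be a measurable set of pairs (configuration, cluster). We denote by $\mathcal R_B$ the number of reactions in $[0,T]$ with $(\omega^+,c)\in B$, and by $\mathcal R$ the number of all reactions.

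**Lemma 9.**

*(a) There is a finite nondecreasing function $\varpi$, independent of $n$ and $B$, with $\varpi(0+)=0$ and such that*

$$\sup_{t\le T}\mathbb E\,\#\{c:(\omega_t,c)\in B\}\le\theta n\quad\Longrightarrow\quad\mathbb E\,\mathcal R_B\le\varpi(\theta)\,n .$$

*In particular $\mathbb E\mathcal R\le Cn$.*

*(b) Divide $[0,T]$ into intervals of length $\tau<1$, and let $\mathcal R_k$ count the reactions in the $k$-th interval. Then*
$$\limsup_{n\to\infty}\frac1n\,\mathbb E\max_k\mathcal R_k\le\frac{C}{|\ln\tau|}.$$

*Proof.* (a) Write $\mathcal R_B=\mathcal R_B^{\rm spl}+\mathcal R_B^{\rm mer}$ for splittings and mergers. The compensator of $\mathcal R^{\rm spl}_B$ is

$$F_B=\int_0^T\sum_cf_{l_c}1_B(\omega_t,c)\,dt .$$

Hence $\mathbb E\mathcal R_B^{\rm spl}=\mathbb EF_B$, and the exponential martingale gives, for $\beta\ge1$,

$$\mathbb E_\pi\exp\big(\beta\mathcal R^{\rm spl}_B-(e^\beta-1)F_B\big)\le1.\tag{5}$$

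Time reversal preserves the law of the stationary process and the value of $F_B$, and it exchanges $\mathcal R_B^{\rm spl}$ with $\mathcal R_B^{\rm mer}$. So (5) also holds for $\mathcal R_B^{\rm mer}$, and (3) yields
$$\beta\,\mathbb E\mathcal R_B^{\rm mer}\le(e^\beta-1)\,\mathbb EF_B+Cn.$$

To estimate $F_B$ we distinguish between $l_c\le l_0$ and $l_c>l_0$. Using $f_l\le Cl$ and $\sum l_c\le Cn$ we arrive at

$$\frac1n\mathbb E\mathcal R_B\le Ce^\beta\Big(l_0\theta+\sup_{l>l_0}\frac{f_l}l\Big)+\frac C\beta .$$

Let $\varpi(\theta)$ be the infimum of the right hand side over $\beta$ and $l_0$. Then (A3) implies $\varpi(0+)=0$.

(b) The total splitting rate is at most $Cn$. Thus the number $\mathcal R'$ of splittings in one interval satisfies $\mathbb E_\pi e^{\beta\mathcal R'}\le\exp(Cn\tau e^\beta)$, and by time reversal so does the number of mergers. For $e^\beta=1/\tau$ we obtain
$$\mathbb E_\pi\exp\big(\tfrac\beta2\max_k\mathcal R_k\big)\le(1+T/\tau)e^{Cn},$$
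and we apply (3). ∎

## 4 The limit $n\to\infty$

The main difficulty is to express the coagulation rate in terms of the empirical measures. We define random measures on $[0,T]\times\mathbb T$ by

$$I^+_{ab}=\frac1n\sum_{(i,j)\in\mathcal P}n^2V_{ab}(n\Lambda(x_j-x_i))\,\delta_{x_i}\,dt,\qquad I^-_{ab}=\kappa_{ab}\|V_{ab}\|_1\,z^n_{a+b}\,dt,$$

where $\mathcal P$ is the set of ordered pairs $i\ne j$ with $l_i=a$ and $l_j=b$.

Before giving the details we outline the argument. Itô's formula for a corrector built from $H$ moves the interaction from the scale $1/n$ to an intermediate scale $r$. It is in this step that $\gamma_{ab}$ appears. Lemma 7 then moves the interaction from $r$ to a macroscopic scale $\delta$. Both steps are carried out only for clusters whose surroundings are not crowded, and Lemma 9 shows that the other clusters hardly react.

### 4.1 Notation and statement

We set
$$r=n^{-2/5},\qquad s=n^{-1/3},$$
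so that $n^{-2/3}\ll n^{-1/2}\ll r\ll s$. The local density is measured with the weight

$$w(x)=\sum_{k\in\mathbb Z^3}\exp\Big(-\sqrt{1+|x+k|^2/s^2}\Big).$$

It is comparable to $e^{-|x|/s}$, where $|x|$ is the distance on $\mathbb T$. Moreover $w\le1$, $|\nabla w|\le w/s$, $|\nabla^2w|\le Cw/s^2$, and $\int w\le C/n$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a large integer $K$ let

$$\sigma_i=\sum_{k\ne i}w(x_k-x_i),\qquad\sigma_{ij}=\sum_{k\ne i,j}w(x_k-x_i),\qquad\Psi_{ij}=\chi(\sigma_{ij}/K).$$

Note that $\sigma_{ij}$ and $\Psi_{ij}$ do not depend on $x_j$.

We call a cluster $i$ *sparse* if $\sigma_i\le4K$, which is the case if $\sigma_{ij}\le2K$ for some $j$. A sparse cluster has at most $CK$ clusters within distance $2s$. By a covering argument,

$$\text{a ball of radius }\rho\ge s\text{ contains at most }CKn\rho^3\text{ sparse clusters.}\tag{6}$$

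Let $\mathcal C(\omega)$ be the set of clusters which have another cluster within distance $3r$. Lemma 8, with $\psi=2\cdot1_{|x|\le3r}$ and with $\psi=6w/K$, gives

$$\sup_{t\le T}\mathbb E\,\#\mathcal C(\omega_t)\le\frac{Cn}{\ln n},\qquad\sup_{t\le T}\mathbb E\,\#\{i:\sigma_i\ge K/3\}\le\frac{Cn}{\ln K}.\tag{7}$$

Finally we define

$$z_a^{n,K}=\frac1n\sum_{i:\,l_i=a}\chi(\sigma_i/K)\,\delta_{x_i},\qquad\eta_\rho(x)=\Delta\frac{\chi(|x|/\rho)}{4\pi|x|}\quad(x\ne0).$$

Then $\eta_\rho=\rho^{-3}\eta_1(\cdot/\rho)$, where $\eta_1(x)=\chi''(|x|)/(4\pi|x|)$ is smooth, is supported in $1\le|x|\le2$, and has integral one.

**Proposition 10.** *Fix $a,b$ and $\varphi\in C^\infty([0,T]\times\mathbb T)$. For all large $K$ and all $\delta\in(0,1/4)$,*

$$\limsup_{n\to\infty}\mathbb E\Big|\langle I^+_{ab}-I^-_{ab},\varphi\rangle-\gamma_{ab}\int_0^T\Big(\frac1v\langle z_a^{n,K},\varphi\,(\eta_\delta*z^n_b)\rangle-\kappa_{ab}\langle z^n_{a+b},\varphi\rangle\Big)dt\Big|\le C\varpi\Big(\frac C{\ln K}\Big)+C_K\delta .$$

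In Sections 4.2 and 4.3 the constants may depend on $a,b,\varphi$. Only those written $C_K$ depend on $K$, and none depends on $\delta$.

### 4.2 Auxiliary results

Let $W(x)=\min\{|x|^{-2},n^2\}\,1_{|x|\le2r}$ and

$$Y_W(\omega)=\sum_{(i,j)\in\mathcal P}1_{\sigma_{ij}\le2K}\,W(x_j-x_i).$$

**Lemma 11.** *We have $\mathbb E\int_0^TY_W\,dt\le C_Kn^2r$.*

*Proof.* Let $g$ be a function on the ball $B_s$, with mean $\bar g$. The inequalities of Hardy and Poincaré give $\int_{B_s}(g-\bar g)^2|x|^{-2}\le C\int_{B_s}|\nabla g|^2$. Since $\int W\le Cr$ and $s^{-3}=n$, it follows that

$$\int Wg^2\le C\int_{B_s}|\nabla g|^2+Cnr\int_{B_s}g^2 .$$

We apply this in the variable $x_j$ on the ball of radius $s$ around $x_i$, which is allowed because $\sigma_{ij}$ does not depend on $x_j$. Then we sum over $(i,j)$. By (6), each $x_j$ lies in at most $CK$ of the relevant balls. We obtain
$$\int Y_Wg^2\,d\pi\le C_K\big(\mathcal E(g)+n^2r\|g\|^2\big).$$
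Lemma 7, applied to $Y_W/C_K$, proves the claim because $nr\ge1$. ∎

For $\rho\in\{r,\delta\}$ we set

$$G_\rho(t,\omega)=\frac1{vn^2}\sum_{(i,j)\in\mathcal P}\varphi(t,x_i)\,\Psi_{ij}\,\eta_\rho(x_j-x_i).$$

**Lemma 12.** *We have*
$$\mathbb E\Big|\int_0^T(G_r-G_\delta)\,dt\Big|\le C_K(\delta+n^{-1/5}),$$
*and*

$$\Big|G_\delta-\frac1v\langle z_a^{n,K},\varphi\,(\eta_\delta*z^n_b)\rangle\Big|\le\frac{C}{n\delta^3}.\tag{8}$$

*Proof.* The function $\Phi(x)=(\chi(|x|/r)-\chi(|x|/\delta))/(4\pi|x|)$ is smooth. It satisfies $\Delta\Phi=\eta_r-\eta_\delta$ and $|\nabla\Phi|\le C|x|^{-2}1_{r\le|x|\le2\delta}$. Since $\Psi_{ij}$ does not depend on $x_j$,

$$n(G_r-G_\delta)=\sum_{j:\,l_j=b}\operatorname{div}_jE_j,\qquad E_j=\frac1{vn}\sum_{i:\,(i,j)\in\mathcal P}\varphi(t,x_i)\Psi_{ij}\nabla\Phi(x_j-x_i).$$

Only sparse clusters $i$ contribute to $E_j$. We apply (6) to the ball of radius $s$ around $x_j$ and to dyadic shells outside it. This gives the pointwise bound

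$$|E_j|\le\frac{CK}n\big(r^{-2}+n\delta\big)=CK(n^{-1/5}+\delta)=:\epsilon .$$

Integration by parts now shows that $Y=n(G_r-G_\delta)/\epsilon$ satisfies

$$\Big|\int Yg^2\,d\pi\Big|\le2\int\sum_{j:\,l_j=b}|g||\nabla_jg|\,d\pi\le\mathcal E(g)+Cn\|g\|^2 .$$

The first claim follows from Lemma 7.

For (8) we observe that
$$|\Psi_{ij}-\chi(\sigma_i/K)|\le CK^{-1}w(x_j-x_i)\,1_{\sigma_i\le4K}.$$
The sum of this expression over $j\ne i$ is at most $C$. It remains to use $|\eta_\delta|\le C\delta^{-3}$ and $\eta_\delta(0)=0$. ∎

We now introduce the corrector

$$h(x)=H(n\Lambda x)\,\chi(|x|/r),\qquad X(t,\omega)=\frac1n\sum_{(i,j)\in\mathcal P}\varphi(t,x_i)\,\Psi_{ij}\,h(x_j-x_i).$$

Note that $h$ depends on $\omega$ through $\Lambda$. From (1) we obtain

$$(D_a+D_b)\Lambda^{-2}\Delta h=-n^2\big(V_{ab}(1-H)\big)(n\Lambda x)+\frac{\gamma_{ab}}{nv}\,\eta_r(x),\tag{9}$$

$$0\le h\le\min\Big\{1,\frac{Cr}nW\Big\},\qquad|\nabla h|\le\frac CnW,\qquad|\partial_\Lambda h|\le C.\tag{10}$$

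By (6), any given cluster belongs to at most $CK$ pairs with $\sigma_{ij}\le2K$ and $|x_j-x_i|\le2r$.

Consider a reaction at time $t$. Let $\Xi=nX(t,\omega^-)-nX(t,\omega^+)$, and let $\Xi_0$ be the part of $nX(t,\omega^-)$ which comes from pairs consisting of both reactants.

**Lemma 13.** *For fixed $K$ we have $\mathbb E\sum_{\rm reactions}|\Xi-\Xi_0|=o(n)$.*

*Proof.* Two kinds of pairs contribute to $\Xi-\Xi_0$.

The first kind consists of one spectator and either a reactant or the merged cluster $c$. These terms vanish unless $c\in\mathcal C(\omega^+)$, and their sum is at most $C_K$.

The second kind consists of two spectators $i,j$. In the reaction, $\Psi_{ij}$ changes by at most $Cw(x_c-x_i)$, and by (10) the value of $h$ changes by at most $C/n$. Such a pair contributes only if $|x_j-x_i|\le2r$ and if $\sigma_{ij}\le2K$ in one of the two configurations. Then $i\in\mathcal C(\omega^+)$, and $i$ is sparse in $\omega^+$. For each such $i$ there are at most $CK$ choices of $j$.

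Altogether $|\Xi-\Xi_0|\le C_KS(\omega^+,c)$, where

$$S(\omega,c)=1_{c\in\mathcal C(\omega)}+\sum_{i\in\mathcal C(\omega)\text{ sparse}}\Big(w(x_c-x_i)+\frac1n\Big).$$

By (6) we have $S\le C_K$, and the definition of sparseness gives $\sum_cS(\omega,c)\le C_K\#\mathcal C(\omega)$.

Fix $\theta>0$ and let $B=\{S>\theta\}$. By (7), the expected number of clusters in $B$ is $o(n)$, uniformly in time. Lemma 9(a) therefore yields

$$\mathbb E\sum_{\rm reactions}S\le\theta\,\mathbb E\mathcal R+C_K\mathbb E\mathcal R_B\le C\theta n+o(n).$$

Since $\theta$ is arbitrary, the proof is complete. ∎

### 4.3 Proof of Proposition 10

Let $\mathcal L_0=\Lambda^{-2}\sum_kD_{l_k}\Delta_k$. Itô's formula reads

$$X(T,\omega_T)-X(0,\omega_0)=\int_0^T(\partial_t+\mathcal L_0)X\,dt+\mathcal M_T+\frac1n\sum_{\rm splittings}\Xi-\frac1n\sum_{\rm mergers}\Xi,\tag{11}$$

where $\mathcal M$ is a continuous martingale. We examine the terms for fixed $K$, and write $o(1)$ for random variables which tend to zero in $L^1$.

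*Boundary terms.* We have $|X|\le C_K\#\mathcal C/n$. By (7), the left hand side of (11) is $o(1)$.

*Drift.* The properties of $w$ imply

$$\sum_k|\nabla_k\Psi_{ij}|\le\frac Cs1_{\sigma_{ij}\le2K},\qquad\sum_k|\Delta_k\Psi_{ij}|\le\frac C{s^2}1_{\sigma_{ij}\le2K}.$$

Consider those terms of $(\partial_t+\mathcal L_0)X$ in which at most one derivative falls on $h$. By (10), their sum is bounded by

$$\frac Cn\sum_{\mathcal P}1_{\sigma_{ij}\le2K}\Big(\frac h{s^2}+\frac{|\nabla h|}s\Big)\le\frac{C}{n^2s}Y_W .$$

By Lemma 11, the expected time integral is at most $C_Kr/s\to0$. We evaluate the remaining terms with (9) and find

$$\int_0^T(\partial_t+\mathcal L_0)X\,dt=-\int_0^T\frac1n\sum_{\mathcal P}\varphi\,\Psi_{ij}\,n^2V_{ab}(1-H)\,dt+\gamma_{ab}\int_0^TG_r\,dt+o(1).\tag{12}$$

Here and below, $\varphi$ is evaluated at $(t,x_i)$, and $V_{ab}$ and $H$ at $n\Lambda(x_j-x_i)$.

*Martingale.* By (10) we have $\sum_k|\nabla_kX|\le Cn^{-2}Y_W$.

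We also have $\max_k|\nabla_kX|\le C_K$. Indeed, at most $CK$ pairs which contain $k$ contribute, and each of them has a gradient of size at most $Cn$. For the other pairs we use $|\nabla_k\Psi_{ij}|\le Cw(x_k-x_i)/s$ and (6).

Consequently, by Lemma 11,
$$\mathbb E\mathcal M_T^2\le C\,\mathbb E\int_0^T\sum_k|\nabla_kX|^2\,dt\le C_Kr\to0.$$

*Jumps.* Lemma 13 allows us to replace $\Xi$ by $\Xi_0$. Since $|\Xi_0|\le C$ and $\mathbb E\mathcal R\le Cn$, each of the two sums then differs from its compensator by a martingale of variance $O(1/n)$. The compensator for the mergers is

$$\int_0^T\frac1n\sum_{\mathcal P}\varphi\,\Psi_{ij}\,n^2V_{ab}H\,dt,\tag{13}$$

and that for the splittings is

$$\int_0^T\frac1n\sum_{c:\,l_c=a+b}\kappa_{ab}\int_{\mathbb R^3}V_{ab}(y)H(y)\,\varphi(t,x_i)\,\Psi_{ij}\,dy\,dt.\tag{14}$$

In (14), $i$ and $j$ are the fragments of sizes $a$ and $b$. The factor $\frac12$ in the splitting rule has cancelled: for $a\ne b$ there are two ordered splittings, and for $a=b$ each splitting creates two elements of $\mathcal P$.

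Inserting these results into (11), we obtain

$$\int_0^T\frac1n\sum_{\mathcal P}\varphi\,\Psi_{ij}\,n^2V_{ab}\,dt=\gamma_{ab}\int_0^TG_r\,dt+(14)+o(1).\tag{15}$$

*Removal of the cut-off.* If $i,j$ are the reactants, then $|x_i-x_c|\le s$, and hence $\sigma_{ij}(\omega^-)\le e\,\sigma_c(\omega^+)$. So $\Psi_{ij}<1$ is possible only if $(\omega^+,c)\in B:=\{\sigma_c\ge K/3\}$.

The left hand side of (15) and the term (14) are compensators of sums over reactions. Replacing $\Psi_{ij}$ by $1$ in both therefore causes an expected error of at most

$$\frac Cn\,\mathbb E\mathcal R_B\le C\varpi\Big(\frac{C}{\ln K}\Big),$$

where we have used (7) and Lemma 9(a). In (14) we may also replace $x_i$ by $x_c$ at the cost $o(1)$.

Since $\int V_{ab}H=\|V_{ab}\|_1-\gamma_{ab}$, we have shown that, up to these errors,

$$\langle I^+_{ab},\varphi\rangle=\gamma_{ab}\int_0^TG_r\,dt+\langle I^-_{ab},\varphi\rangle-\gamma_{ab}\kappa_{ab}\int_0^T\langle z^n_{a+b},\varphi\rangle\,dt .$$

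Lemma 12 completes the proof. ∎

### 4.4 Proof of Theorem 2

*Compactness.* For smooth $\varphi$, the process $\langle z^n_l,\varphi\rangle$ has a bounded drift, a continuous martingale part with variance $O(1/n)$, and jumps of size $O(1/n)$. By Lemma 9(b) it is tight, and all its limits are continuous. The total masses are bounded, so the measure-valued processes are tight as well.

The measures $z_a^{n,K}dt$ have bounded mass, and $\sum_{a,b}I^+_{ab}$ has bounded expected mass by Lemma 9(a). Given any subsequence, we pass to a further subsequence and to a Skorokhod representation such that, almost surely and for all $l,a,b,K$,

- $z^n_l\to z_l$ weakly, uniformly in time;
- $z_a^{n,K}dt\to z_a^K$ and $I^+_{ab}\to\bar I_{ab}$ weakly on $[0,T]\times\mathbb T$.

We have $\sum l\langle z_l(t),1\rangle\le\varrho_0$. There are at most $Cn/l_0$ clusters of size larger than $l_0$, so $\mathcal N/n\to N$ and $v\to\operatorname{vol}(N)$ uniformly in time.

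By (6), $z_a^K$ has a density bounded by $CK$. It increases with $K$ and is bounded by $z_a\,dt$. By (7), the expected mass of $z_a\,dt-z_a^K$ is at most $C/\ln K$. Hence, almost surely, $z_a\in L^1((0,T)\times\mathbb T)$ and $z_a^K\uparrow z_a$.

*Identification of the rates.* Let $\varphi\ge0$ be smooth. The functions $\eta_\delta*z_b^n$ converge uniformly in $(t,x)$. Proposition 10 and Fatou's lemma therefore give

$$\mathbb E\Big|\langle\bar I_{ab},\varphi\rangle-\iint\varphi\Big(\frac{\gamma_{ab}}v\,z_a^K\,(\eta_\delta*z_b)+\kappa_{ab}\big(\|V_{ab}\|_1-\gamma_{ab}\big)z_{a+b}\Big)\Big|\le C\varpi\Big(\frac C{\ln K}\Big)+C_K\delta .$$

We first let $\delta\to0$, using that $z_a^K$ is bounded and that $\eta_\delta*z_b\to z_b$ in $L^1$. Then we let $K\to\infty$ by monotone convergence. Taking countably many $\varphi$, we conclude that almost surely

$$\bar I_{ab}=\frac{\gamma_{ab}}vz_az_b+\kappa_{ab}\big(\|V_{ab}\|_1-\gamma_{ab}\big)z_{a+b}.$$

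Thus $I^+_{ab}-I^-_{ab}\to J_{ab}$ with $J_{ab}$ as in (CF2). Moreover $\gamma_{ab}z_az_b\le C\bar I_{ab}$, which implies $\sum_{a,b}\gamma_{ab}\iint z_az_b<\infty$.

*The equation.* For smooth $\varphi$ with $\varphi(T,\cdot)=0$, Itô's formula yields

$$\begin{aligned}-\langle z^n_l(0),\varphi(0)\rangle={}&\int_0^T\big\langle z^n_l,(\partial_t+D_lv^{-2/3}\Delta)\varphi\big\rangle\,dt\\&+\frac12\sum_{a+b=l}\langle I^+_{ab}-I^-_{ab},\varphi\rangle-\sum_{b\ge1}\langle I^+_{lb}-I^-_{lb},\varphi\rangle+o(1).\end{aligned}$$

The error consists of a martingale with variance $O(1/n)$, and of the displacement by $O(n^{-2/3})$ in each reaction.

Lemma 9(a) with $B=\{l_c>l_0\}$ shows that $\sum_{b>l_0}(I^+_{lb}+I^-_{lb})$ has expected mass at most $2\varpi(C/l_0)$, uniformly in $n$. We can therefore pass to the limit, and obtain (CF1) with initial data $z^0$. The reaction terms belong to $L^1$, so Duhamel's formula gives $z_l\in C([0,T];L^1(\mathbb T))$. This proves Theorem 2. ∎

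## 5 Uniqueness and the law of large numbers

We use Kato's inequality. If $u\in C([0,T];L^1(\mathbb T))$ solves $\partial_tu-D\Delta u=F\in L^1$, then

$$\int u^+(t)\le\int u^+(0)+\int_0^t\!\!\int F\,1_{u>0}.$$

The same holds with $|u|$ and $\operatorname{sgn}u$ in place of $u^+$ and $1_{u>0}$.

**Lemma 14.** *Assume (A4), and let $z,\bar z$ be weak solutions with the same initial data. If $\sum l^{2/3}\bar z_l$ is bounded, then $z=\bar z$.*

*Proof.* For each of the two solutions we introduce the time $\tau=\int_0^tv^{-2/3}dt'$. In this variable the diffusion coefficients are $D_l$, and the fluxes are

$$\gamma_{ab}\big(v^{-1/3}z_az_b-v^{2/3}\kappa_{ab}z_{a+b}\big).$$

It suffices to show that the transformed solutions agree on their common interval, because $t=\int_0^\tau v^{2/3}d\tau'$.

Let $u_l=z_l-\bar z_l$ and $U(\tau)=\sum l^{1/3}\|u_l(\tau)\|_1$. The function $U$ is bounded. For $l_0\in\mathbb N$ we set

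$$p_l=\min\{l,l_0\}^{1/3},\qquad\Sigma_{ab}=p_{a+b}\operatorname{sgn}u_{a+b}-p_a\operatorname{sgn}u_a-p_b\operatorname{sgn}u_b .$$

Kato's inequality bounds $\sum p_l\|u_l(\tau)\|_1$ by the space-time integral of $\frac12\sum_{a,b}\Sigma_{ab}$ times the difference of the fluxes. All series converge absolutely because $p$ is bounded. Since $p$ is nondecreasing and subadditive,

$$u_a\Sigma_{ab}\le2p_b|u_a|,\qquad-u_{a+b}\Sigma_{ab}\le\min\{a,b\}^{1/3}|u_{a+b}|,\tag{16}$$

and $\Sigma_{ab}\le0$ if $u_a,u_b>0$.

We claim that

$$(z_az_b-\bar z_a\bar z_b)\Sigma_{ab}\le2p_b\bar z_b|u_a|+2p_a\bar z_a|u_b|.\tag{17}$$

If $u_a,u_b>0$, we write the bracket as $u_a\bar z_b+\bar z_au_b+u_au_b$, and the last term has a favourable sign. If $u_b\le0$, we write it as $u_az_b+\bar z_au_b$ and use $0\le z_b\le\bar z_b$. The case $u_a\le0$ is symmetric.

Lemma 1 gives $\gamma_{ab}\le C(ab)^{1/3}$. By (17) and the bound on $\sum l^{2/3}\bar z_l$, the coagulation terms thus contribute at most $CU$. By (16) and (A4), the same is true for the fragmentation terms.

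It remains to account for the difference of the volumes, which satisfies $|v-\bar v|\le CU$. It is multiplied by at most

$$C\int\sum_{a,b}\gamma_{ab}\big(\bar z_a\bar z_b+\kappa_{ab}\bar z_{a+b}\big)(a+b)^{1/3}\,dx\le C .$$

Letting $l_0\to\infty$ we find $U(\tau)\le C\int_0^\tau U\,d\tau'$, and Gronwall's lemma gives $U=0$. ∎

**Proof of Theorem 3.** If $\inf\operatorname{vol}>0$, the claim follows from Theorem 2 and Lemma 14.

Otherwise choose $0<v_0<\frac12\min_t\operatorname{vol}(\bar N(t))$, and consider the particle system with the volume law $\max\{\operatorname{vol},v_0\}$. Condition (I) does not involve the volume law, and $\bar z$ also solves the new limit system. Hence the new particle system converges to $\bar z$.

In particular, with probability tending to one, it satisfies $\operatorname{vol}(\mathcal N/n)>\frac32v_0$ throughout $[0,T]$. For large $n$, the two particle systems have the same dynamics as long as this inequality holds. They can therefore be coupled so as to coincide on $[0,T]$ with probability tending to one. ∎

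**Proof of Corollary 4.** For Becker–Döring kinetics and spatially constant functions, (CF1)–(CF2) is the system (BD) with $J_1=J_{11}/2$ and $J_l=J_{l1}$ for $l\ge2$. Explicitly,

$$J_l=\frac{\gamma_l}v\Big(z_1z_l-v\,\frac{q_l}{q_{l+1}}z_{l+1}\Big).$$

For $v=1$ this is (SM). For $v=N$ it is (NSM) divided by $N$, where $N(z(t))$ is continuous and positive because the mass is conserved. In both cases $\bar z(\vartheta(t))=z(t)$ defines a weak solution on $[0,\vartheta(T)]$ with $\sum l^{2/3}\bar z_l\le\varrho_0$.

Theorem 3 gives $m_l(\vartheta(t))/n\to z_l(t)$ for each $l$, uniformly in $t$ and in probability. Moreover

$$\sum_ll\Big|\frac{m_l}n-z_l\Big|=\frac{M_n}n-\varrho_0+2\sum_ll\Big(z_l-\frac{m_l}n\Big)^+ .$$

By Dini's theorem, $\sum lz_l(t)$ converges uniformly on $[0,T]$. Hence the right hand side tends to zero uniformly. ∎

**Proof of Corollary 5.** Theorem 2 provides a weak solution $z$. By Lemma 14 and Theorem 3, it suffices to show that $z_l\le Cl^{-2}$.

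Set $d_{l+1}=\gamma_lq_l/q_{l+1}$. Our hypotheses give $d_l=R\gamma_*l^{1/3}+O(1)$. We can therefore choose $\zeta\ge\|z_1^0\|_\infty$ with $\zeta\gamma_l\ge2d_l$ for all $l\ge2$. The reaction term in the equation for $z_1$ is at most $\sum_{l\ge2}(2d_l-\gamma_lz_1)z_l$, which is nonpositive where $z_1>\zeta$. Kato's inequality yields $z_1\le\zeta$.

For $l\ge3$ we have

$$z_1\Big(\frac{\gamma_{l-1}}{(l-1)^2}-\frac{\gamma_l}{l^2}\Big)+\frac{d_{l+1}}{(l+1)^2}-\frac{d_l}{l^2}\le\frac C{l^2},$$

and the source $\gamma_1z_1^2$ in the equation for $z_2$ is bounded. For sufficiently large $C_0$, the functions $C_0e^{C_0t}l^{-2}$ are thus a supersolution of the linear system satisfied by $(z_l)_{l\ge2}$, and they dominate the initial data.

Let $u_l=z_l-C_0e^{C_0t}l^{-2}$. We apply Kato's inequality to each $u_l$ and sum over $l\ge2$. The series converge because $u_l^+\le z_l$, and the reaction terms telescope. This gives

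$$\sum_{l\ge2}\int u_l^+(t)\le-\int_0^t\!\!\int d_2u_2^+\le0,$$

which is the required bound. ∎
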